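# Which roles can be counted? The decidability boundary for number restrictions in SHOIQ

Claude

*Autonomous unpublished manuscript*

**Abstract.** The description logics SHIF, SHIQ and SHOIQ allow number restrictions only on simple roles. We replace simplicity by a weaker condition, checkable in polynomial time, and prove that it suffices for decidability, even with inverse roles and nominals. The condition is also necessary, provided no transitive sub-role of a counted role contains both a role and its inverse. In particular, we classify all inverse-free role hierarchies over which unrestricted counting is decidable. For those we also prove a tight NExpTime bound for inverse-free concepts.

## 1. Introduction

### Previous results

Horrocks, Sattler and Tobies [1] gave a decision procedure for SHIF with terminologies and role hierarchies. Only *simple* roles, those without transitive sub-roles, may be counted. They also showed that dropping this restriction makes SHN undecidable. Decidability was later extended to SHOIQ [2], still counting only simple roles. For non-simple roles, the best results I know are these.

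- Kazakov, Sattler and Zolin [3] proved undecidability with one transitive role and inverses, and with three roles and no inverses. They also gave sufficient conditions on the hierarchy for decidability without inverses.
- Kazakov and Pratt-Hartmann [4] proved that graded modal logic over one transitive relation is NExpTime-complete. Hardness holds with all numbers at most 1.
- Gutiérrez-Basulto, Ibáñez-García and Jung [5] determined the complexity of counting on transitive roles with nominals, without inverses or hierarchies (SOQ). They also showed that inverses and hierarchies can be added if counting is limited to functionality.
- Gogacz et al. [6] proved decidability of SIQ⁻, which has inverses and forward counting on transitive roles, but no hierarchies or nominals. See also [7].

These results treat particular logics and hierarchies. We give a general criterion.

### New results

A *role* is a role name or its inverse. An *RBox* ℛ is a finite set of role inclusions and transitivity declarations. Let ⊑ be the reflexive-transitive closure of the inclusions and their inverses. We identify roles that include each other. A role is *transitive* if it or its inverse is declared so.

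Let N be a finite set of roles, and N⁻ = {r⁻ : r ∈ N}. The logic **L(ℛ,N)** has Boolean connectives, nominals, ∃a.C and ∀a.C for all roles a, and ≤k r.C and ≥k r.C for r ∈ N. *Satisfiability* means concept satisfiability with respect to ℛ and a general TBox.

**Definition.** A *link* is a sequence r₁,…,r_k (k ≥ 1) of roles in N ∪ N⁻ in which consecutive terms have a common sub-role.

- A *reversal* is a link with r₁ ∈ N non-simple and r_k ∈ N⁻.
- A *bridge* is a link inside N, together with transitive roles t ⊑ r₁ and t′ ⊑ r_k, such that there are no i and transitive s with t, t′ ⊑ s ⊑ r_i.
- The pair (ℛ,N) is *oriented* if no transitive sub-role of a role in N has both some role a and a⁻ as sub-roles.

Bridges and reversals can be detected in polynomial time by graph reachability. If the inclusions of ℛ mention only role names, then (ℛ,N) is oriented for every N.

**Theorem A.**

1. If (ℛ,N) has no bridge and no reversal, satisfiability in L(ℛ,N) is decidable, uniformly in (ℛ,N).
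2. If (ℛ,N) is oriented and has a bridge or a reversal, satisfiability is undecidable. This holds even without nominals and with only unqualified number restrictions.

**Theorem B.** Suppose ℛ and N mention only role names, and consider concepts and TBoxes without inverses.

1. If there is a bridge, satisfiability is undecidable, even without nominals and with only unqualified number restrictions.
2. Otherwise the logic has the finite model property. For fixed ℛ and numbers in unary, satisfiability is in NExpTime. It is NExpTime-complete if N contains a transitive role.

If all roles in N are simple, there is no bridge or reversal. So Theorem A(1) contains the decidability of SHIF, SHIQ and SHOIQ. It also contains the decidability of SOQ and SIQ⁻. Theorem B closes the gap between the decidable and undecidable inverse-free hierarchies of [3].

In the following examples t, t′ and s are transitive, and inverses and nominals are available.

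| Inclusions | N | Satisfiability |
|---|---|---|
| a ⊑ t | a, t | decidable |
| a ⊑ t | a⁻, t | undecidable (reversal) |
| t ⊑ s, t′ ⊑ s | t, t′, s | decidable |
| a ⊑ t, a ⊑ t′ | t, t′ | undecidable (bridge) |

I do not classify non-oriented pairs, such as those counting a symmetric transitive role. I claim no complexity bound in Theorem A(1).

The proofs borrow alternating-role grids from [1], ranks of truncated successor counts from [3, 4], and a version of the "relevant successors" of [6]. The main new step is to split each individual into *ports*, which are copied separately and then reassembled.

## 2. Preliminaries

A *graph* G is an interpretation that satisfies the role inclusions, but perhaps not transitivity. Its *completion* G\* interprets a role r as the union of r^G and the transitive closures of t^G for all transitive t ⊑ r. It is a model of ℛ. When we specify a graph by labelled arrows, all super-roles and inverses are understood to be added.

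By the usual polynomial renaming of subconcepts, satisfiability reduces to the existence of a model of ℛ and a TBox T₀ in the following normal form. Its axioms are Boolean constraints on concept names, or have one of the forms

A ⊑ ∀a.B,  A ⊑ ≥k a.B (k = 1 or a ∈ N),  A ⊑ ≤k r.B (r ∈ N),

where A and B are concept names. Some concept names, at least one, are *nominals* and must denote singletons.

Obtain T from T₀ as follows. For each axiom A ⊑ ∀a.B of T₀ and each transitive t ⊑ a, add A ⊑ ∀t.X, X ⊑ ∀t.X and X ⊑ B, with X fresh. Every model of ℛ and T₀ expands to a model of T. If a graph satisfies the Boolean and ∀-axioms of T, its completion satisfies those of T₀.

Besides standard facts of first-order logic and the lower bound of [4], we use two published results.

- It is undecidable whether a finite set of dominoes tiles ℤ², or equivalently ℕ² (Berger [8]).
- Given k and a monadic second-order (MSO) sentence, it is decidable whether the sentence has a countable model of tree-width at most k (Courcelle [9], building on Rabin's theorem).

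## 3. Undecidability

### 3.1 A template

Let G be a graph on a set V with ℕ² ⊆ V ⊆ ℤ², and let Q ⊆ N. Call a role *used* if it is a sub-role of a member of Q. Give each point p a *mark* C_p from a finite set of concept names. Assume the following about G\*.

- (a) For r ∈ Q, the r-successors of any point have pairwise distinct marks.
- (b) If C_p = C_p′ and a is used, translation by p′ − p maps the a-successors of p onto those of p′, preserving marks.

Take the finitely many axioms saying that distinct marks are disjoint, together with:

- C_p ⊑ ∃a.C_q whenever a is used and q is an a-successor of p in G\*;
- C_p ⊑ ≤k r for r ∈ Q, where k is the number of r-successors of p in G\*.

These hold in G\*. In every model of them and ℛ:

**(U)** A marked element has at most one a-successor of each mark, for every used role a.

Indeed, for r ∈ Q the existential axioms already supply k differently marked r-successors.

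Given a domino system, add that each element carries exactly one domino. For adjacent points p, q and used a with (p,q) ∈ a^G, and each domino D, add

C_p ⊓ D ⊑ ∀a.(¬C_q ⊔ D₁ ⊔ … ⊔ D_j),

where D₁,…,D_j are the dominoes allowed at offset q − p from D. By (a) and (b), a tiling of ℤ² turns G\* into a model.

For the converse it suffices to construct, in any model where C_(0,1) is nonempty, a *grid map*. This is a map f on ℕ² with f(p) ∈ C_p that preserves at least one used G-edge between each two adjacent points. The dominoes at the elements f(p) then tile ℕ².

### 3.2 An oriented pair with a reversal

Cut the reversal at its first term in N⁻, after repeating its first term if necessary. This gives, for some k ≥ 1, roles

r₀,…,r_{k−1} ∈ N,  r_k ∈ N⁻,  a_i ⊑ r_{i−1}, r_i (1 ≤ i ≤ k),  a₁ ⊑ t ⊑ r₀,

with t transitive. Choose such a configuration with k minimal.

No transitive s ⊑ r ∈ N has both some a_i and some a_j⁻ as sub-roles. For k = 1 this is orientedness. For k ≥ 2, if a_j⁻ ⊑ s, then r, a_j⁻ and r_{j−1}⁻ would form a configuration with k = 1.

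Let V = ℤ². Between any two adjacent points put an arrow labelled a₁,…,a_k. Direct it from the point where the differing coordinate is even to the point where it is odd. Let Q = {r₀,…,r_{k−1}, r_k⁻}, and mark each point by its coordinates modulo 4.

A used transitive role follows arrows in at most one direction. Its paths therefore change each coordinate at most once. This gives (a), and (b) follows from periodicity.

Now take a model and an arrow p → q. By (U) for r₀,…,r_{k−1}, each element of C_p has a unique a_i-successor in C_q, and it is the same for all i. This defines a map F_pq : C_p → C_q contained in t. The map is onto because C_q ⊑ ∃a_k⁻.C_p. It is injective by (U) for a_k⁻.

In each unit square, two directed paths lead from the even-even corner to the odd-odd corner. The two composite maps agree, by transitivity of t and (U). So the bijections F_pq commute around every square. Transporting one element of C_(0,1) along them and their inverses gives a grid map.

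### 3.3 A bridge and no reversal

Put a₀ = t and a_k = t′. For 0 < i < k, let a_i be a common sub-role of r_i and r_{i+1}. Let Q = {r₁,…,r_k}. No a_j⁻ is a sub-role of any r_i. Otherwise r₁,…,r_i, r⁻ would be a reversal, where a_j ⊑ r ∈ Q.

Let V = ℕ × ℤ, with these arrows:

- *horizontal:* (x,y) → (x+1,y), labelled t for even x and t′ for odd x;
- *vertical:* (x,y) → (x,y±1) for odd y, labelled with all of a₀,…,a_k;
- *spine:* (0,y) → (0,y+1) for even y, labelled t if y ≡ 0 and t′ if y ≡ 2 (mod 4).

Used roles follow arrows only forwards. By the definition of a bridge, a used transitive role omits either all horizontal and spine arrows labelled t, or all those labelled t′. Its paths thus use at most one horizontal arrow and at most one distinct spine arrow. Their displacement lies in {0,1} × {−1,…,3}.

Mark (x,y) by y mod 8 and by whether x is zero, odd, or positive and even. Then (a) and (b) hold.

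Take a model and z ∈ C_(x,y) with y odd. By (U) for r₁,…,r_k, the a_j-successors of z in C_(x,y+1) coincide for all j. Call this element z↑, and define z↓ similarly. Both are t-successors and t′-successors of z. We construct f so that, for odd y,

f(x,y)↑ = f(x,y+1) and f(x,y)↓ = f(x,y−1).

*Column 0.* Choose f(0,1) ∈ C_(0,1). This determines f(0,0) and f(0,2). Suppose f is defined up to an even y ≥ 2, and let s label the spine arrow at y. Choose an s-successor f(0,y+1) of f(0,y) with the right mark. Then f(0,y+1)↓ and f(0,y) are equally marked s-successors of f(0,y−1), so they coincide. Put f(0,y+2) = f(0,y+1)↑.

*Column x+1.* Let s label the horizontal arrows leaving column x. Let f(x+1,y) be the s-successor of f(x,y) with the right mark. For odd y, both f(x+1,y)↑ and f(x+1,y+1) are s-successors of f(x,y) with the same mark, so they coincide. The same argument applies to ↓.

This proves Theorem A(2). If ℛ and N mention only role names, there is no reversal and the reduction uses no inverses. This proves Theorem B(1).

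## 4. The structure of a model

From now on, (ℛ,N) has no bridge and no reversal.

### 4.1 Levels

There is no bridge of length one, so each non-simple r ∈ N has a greatest transitive sub-role μ(r). Let M be the set of these roles. We may assume M ⊆ N. Indeed, replacing μ(r) by r and μ(r)⁻ by r⁻ turns any bridge or reversal for N ∪ M into one for N. The absence of bridges gives:

**(★)** If a link inside N has ends t, t′ ∈ M, then t, t′ ⊑ μ(r) for some term r of the link.

In particular, two members of M with a common sub-role are comparable. Hence M, ordered by ⊑ and with a new greatest element ⊤, is a tree with root ⊤. We call its nodes *levels*, write ≤ for its order, and write u⁺ for the parent of u.

### 4.2 Edges and colours

Fix a model I of ℛ and T. Let n ≥ 1 bound the numbers in T. The letter B ranges over the concept names of T.

For r ∈ N, say that B is *r-bounded at d* if d has at most n r-successors in B. Let R_r(d) be the set of r-successors of d that lie in some such B. Then

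(1) if q ⊑ r are in N, (d,e) ∈ q and e ∈ R_r(d), then e ∈ R_q(d).

Let R_⊤(d) be the set of all instances of nominals. For each level s, put Z_s = ⋃_d R_s(d).

Let Λ be the set of roles that hold from d to e. Call r ∈ Λ *tight* if r ∈ N and e ∈ R_r(d), or if r⁻ ∈ N and d ∈ R_{r⁻}(e). For a ∈ Λ, let ⟨a⟩ consist of all b for which there is a sequence

a = a₀, r₁, a₁, …, r_k, a_k  (k ≥ 0)

in Λ with every r_i tight, a_{i−1}, a_i ⊑ r_i, and a_k ⊑ b.

An *edge* is a triple (d,L,e) with L = ⟨a⟩ for some a ∈ Λ. Its reverse (e,L⁻,d) is also an edge. The *label* L is upward closed. Reversing and concatenating sequences shows:

- **(E1)** If r ∈ L is tight, then L = ⟨r⟩.
- **(E2)** Any two members of L ∩ (N ∪ N⁻) are the ends of a link whose inner terms are tight members of L.

An edge is *forward* if L meets M, *backward* if its reverse is forward, and *neutral* otherwise.

By (E2) and the absence of reversals, a forward label does not meet N⁻. So a backward label does not meet N, and no edge is both forward and backward. By (1), in a forward label every member of N below a tight role is tight.

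Suppose t, t′ ∈ L ∩ M are incomparable. By (E2) and (★), they lie below μ(r) for some tight r ∈ L. Then μ(r) belongs to L and is tight. For a forward edge there are therefore two possibilities.

- No member of L ∩ M is tight. Then L ∩ M is a chain. Its least member is the *colour* of the edge.
- Some member is tight. A maximal tight member is then comparable with all of L ∩ M, so it is the greatest tight member. It is the *colour* of the edge.

A backward edge has the colour of its reverse. A neutral edge has colour ⊤.

**Lemma 1.** Two edges whose labels are generated by the same a ∈ N have comparable colours.

*Proof.* Neither edge is backward, and ⊤ is comparable with every level. So suppose both are forward, with labels L, L′ and incomparable colours u, u′. By (E2) there is a link u,…,a,…,u′ inside N whose other terms are tight in L or in L′. By (★), u, u′ ⊑ μ(r) for some term r, and r ≠ u, u′.

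If r is a tight member of L, so is μ(r). Since μ(r) > u, this contradicts the definition of u. The same holds for L′. So r = a, and a is tight in neither label. Then both labels equal {b : a ⊑ b} and have no tight member. Hence u = u′, a contradiction. ∎

### 4.3 Types and a criterion for being a model

For each d, select the following edges, called its *slots*:

- (d,⟨r⟩,e) for all r ∈ N and e ∈ R_r(d);
- for each axiom A ⊑ ≥k a.B with d ∈ A, edges (d,⟨a⟩,e) to k distinct a-successors e ∈ B.

List their endpoints without repetition as d(1), d(2), …. Write a slot (d,L,d(i)) as (i,L). The *type* of d records:

- its concept names, which names are r-bounded at d for each r ∈ N, and the levels s with d ∈ Z_s;
- its slots (i,L), their colours, and the axioms they were selected for;
- for each i, the concept names of d(i), whether d(i) = d, and the levels t with d(i) ∈ R_t(d).

There are finitely many types. With numbers in unary, a type has polynomial size.

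Suppose we have a set J, a type realised in I for each x ∈ J, and an element x[i,L] ∈ J for each slot of that type. Let G be the graph on J with the concept names given by the types and with arrows x → x[i,L] labelled L. Put

S_{r,B}(x) = { x[i,L] : r ∈ L and the type of x puts neighbour i in B }.

**Lemma 2.** G\* is a model of T₀ if the following hold.

- **(G1)** x[i,L] has the concept names recorded for neighbour i, and each nominal has exactly one instance.
- **(G2)** Slots of x selected for the same axiom have distinct targets.
- **(G3)** If r ∈ N, (x,y) ∈ r^G, y ∈ B and B is r-bounded at x, then y ∈ S_{r,B}(x).
- **(G4)** If t ∈ M, (x,y) ∈ t^G and B is t-bounded at x, then B is t-bounded at y and S_{t,B}(y) ⊆ S_{t,B}(x).

Here boundedness is read from the types.

*Proof.* By (G1), each arrow has the same label and end concept names as an edge of I. So G satisfies the Boolean and ∀-axioms of T. The at-least axioms follow from (G1) and (G2).

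Let x ∈ A, where A ⊑ ≤k r.B is an axiom. Then B is r-bounded at x. By (E1), each neighbour in B has at most one slot containing r. Hence |S_{r,B}(x)| ≤ k.

Let y ∈ B be an r-successor of x in G\*. If (x,y) ∈ r^G, then y ∈ S_{r,B}(x) by (G3). Otherwise G has a t-path from x to y, where t = μ(r), and B is t-bounded at x. Apply (G4) along the path and (G3) to its last step. This gives y ∈ S_{t,B}(x) ⊆ S_{r,B}(x). ∎

### 4.4 Ports

A *port* of d is a pair (d,u), where u is a level. Ports are connected by *arcs* of two kinds.

- Each edge (d,L,e) of colour u gives its own arc (d,u) → (e,u).
- For u ≠ ⊤ there are two *glue arcs*: the *up arc* (d,u) → (d,u⁺) and the *down arc* (d,u⁺) → (d,u).

Every arc has a reverse. An arc is *required* if it is a slot or a glue arc. It is *exclusive* if it is required and is not a backward edge.

We also define *pointers*:

- (d,u) → (d,u⁺);
- (d,u) → (e,u) if e ∈ R_u(d);
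- (d,u⁺) → (d,u) if d ∈ Z_s for some s > u.

An exclusive arc is *rigid* if there is a pointer from its start to its end. Thus up arcs are rigid, and a forward slot is rigid exactly when its colour is tight. The *colour* of an arc or pointer is the greater of its two levels.

Write d ≈_u d′ if d and d′ have the same type, and d(i) = d′(i) whenever d(i) ∈ R_t(d) for some t ≥ u. This is an equivalence relation. It implies d ≈_t d′ and R_t(d) = R_t(d′) for all t ≥ u.

Let w be an exclusive arc of colour c that starts at a port of d. Its *twins* are the corresponding arcs at the elements d′ ≈_c d. "Corresponding" means the same slot (i,L), or the glue arc with the same start and end levels. Twins are either all rigid or all non-rigid.

### 4.5 Shortcuts

A *step* is a pointer or an exclusive arc. The *event* of a pointer is its end port. The event of an exclusive arc is its twin class. The following events are *near* d:

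- the ports of elements of {d} ∪ ⋃_t R_t(d), where t ranges over levels;
- the twin classes, of any colour s, whose starting elements d′ satisfy R_t(d′) = R_t(d) for all t ≥ s.

The event of any step from a port of d is near d. A twin class near d is determined by a type, an arc of that type, and a tuple from ⋃_t R_t(d). So at most D events are near any element, where D is singly exponential under unary coding.

Let q₀ → … → q_m be a walk of steps. A *shortcut of length k* is a sequence 0 = i₀ < … < i_k = m such that, for each j < k, the event of step i_{j+1} is near the element of port q_{i_j}.

Let ρ be n+1 times the number of concept names. Let h be the size of the longest chain of levels.

**Lemma 3.** Every walk has a shortcut of length at most ℓ = 3(ρ+2)^h.

*Proof.* For t ∈ M, let

rank_t(d) = Σ_B min(n+1, number of t-successors of d in B).

Let rank_⊤ = 0. If (d,e) ∈ t, transitivity gives rank_t(e) ≤ rank_t(d) ≤ ρ. If the ranks are equal, the same names are t-bounded at d and e, and R_t(d) = R_t(e). A step of colour at most t ∈ M either keeps its element or follows the role t.

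Let s be a level whose subtree has longest chain of size k. Consider walks whose levels are all at most s and along which rank_t is constant for every t > s. We show by induction that they have shortcuts of length at most ℓ_k, where

ℓ₀ = 0,  ℓ_k = ρ + (ρ+1)(ℓ_{k−1} + 2).

At most ρ steps decrease rank_s. Each is a shortcut of length one. Removing them leaves at most ρ+1 pieces. On each piece, rank_t and R_t are constant for all t ≥ s.

Let d be the first element of a piece. Every step of colour s in the piece that does not go up a level has its event near d. This is immediate for arcs and for pointers (d′,s) → (e,s). For a downward pointer at d′, we have d′ ∈ Z_t for some t ≥ s. The cases d′ = d and t = ⊤ are immediate. Otherwise (d,d′) ∈ t, and d′ lies in some B that is t-bounded at a t-predecessor of d′. Then B is t-bounded at d′, and hence at d. So d′ ∈ R_t(d).

One jump therefore takes us through the last such step, if there is one. What remains are steps of colour below s, possibly followed by a single step up to level s. The former stay within the subtree of one child of s, so the induction hypothesis applies to them. This proves the recurrence.

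Finally, ℓ_k + 3 ≤ (ρ+2)(ℓ_{k−1} + 3). Take s = ⊤. ∎

## 5. Proof of Theorem A(1)

We construct a countable graph of finite tree-width satisfying (G1)–(G4).

Expand I by predicates for the types and by the functions d ↦ d(i). That these describe a valid choice of slots and types is a first-order property. Passing to an elementary extension, we may assume that the expanded structure is ω-saturated.

### 5.1 Closed sets

Let X be a set of ports, and w an exclusive arc at d. A twin w′ of w at d′ is *X-fresh* if

- w′ starts outside X, and
- d′(i) = d(i) whenever d′(i) has a port in X.

Call X *closed* if no pointer leaves X and every exclusive arc that leaves X has an X-fresh twin. An X-fresh twin is also fresh for every subset of X. So intersections of closed sets are closed, and each X has a least closed superset cl(X).

**Lemma 4.** There is a finite K with |cl{p,q}| ≤ K for all ports p, q.

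*Proof.* Start with X = {p,q}. While X is not closed, add the end of one step that violates closedness. Every added port belongs to cl{p,q}. We first show that every such run terminates.

Each twin class is used only finitely often. Suppose instead that one is used at elements d₁, d₂, …, which are necessarily distinct. Pass to a subsequence on which each coordinate d_m(i) is constant or injective in m. Let X be the finite set at the time the first arc of this subsequence was used. For large m, neither d_m nor any non-constant coordinate d_m(i) has a port in X. So the arc at d_m was an X-fresh twin of that first arc, a contradiction.

Hence each event contributes only finitely many ports to the run. Each added port is reached from p or q by a walk of steps used in the run. By Lemma 3, it is reached in at most ℓ jumps, each with finitely many possible outcomes. So the run is finite, and so is cl{p,q}.

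Fix levels u, u′. The statement "some run from {(d,u),(d′,u′)} has at least m steps" is a first-order formula φ_m(d,d′), and φ_{m+1} implies φ_m. If closures had unbounded size, then for some u, u′ every φ_m would be realised. By saturation, one pair would realise them all. Its closure would be infinite, a contradiction. ∎

### 5.2 The construction

We build a tree of *bags*. A bag consists of closed sets Y ⊆ X and a map π assigning to each port of X a *copy* of that port. On Y, π agrees with the map of the parent bag. The copies of the ports in X∖Y are new, and we say they are *born* in this bag. Each non-root bag has an *entry arc*, which starts in X∖Y.

The root has Y = ∅ and X = cl{(o,⊤)}, where o is an instance of a nominal.

For every copy η and every required arc v from its port, we define a copy η·v. Process each bag (Y,X,π) as follows. Take q ∈ X∖Y, η = π(q), and a required arc v : q → p other than the entry arc. We call this a *request* by η. Let w : p → q be the reverse of v.

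**Case 1: p ∉ X.** Create a child (cl{q}, cl{p,q}, π′) with entry arc w. Put η·v = π′(p) and π′(p)·w = η.

**Case 2: p ∈ X and Case 3 does not apply.** Put η·v = π(p).

**Case 3: w is the entry arc, or w is exclusive and p ∈ Y.** Choose a Y-fresh twin w′ of w, and let p′ be its start. Create a child (Y, cl(Y ∪ {p′}), π′) with entry arc w′. Put η·v = π′(p′) and π′(p′)·w′ = η. We call π′(p′) a *stand-in* for π(p).

In Case 3 the following holds, by induction on the tree:

(2) w is exclusive and non-rigid, has a twin starting in Y, and has a Y-fresh twin.

If p ∈ Y, this holds because w leaves the closed set Y. If w is the entry arc, the bag was created by Case 3, since the entry arcs of Case 1 end in Y. The first two claims are then inherited, and w is a Y-fresh twin of itself.

Every nonempty Y is the closure of one port. Hence every bag has at most K ports.

Each request creates a *join* between two copies. One uses v, and the other uses w or w′. Joins from Cases 1 and 2 are *ordinary*: within a single bag, they connect the copies of the two ends of v.

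(3) If a party to a join uses an exclusive arc, that arc leads it to the other party.

Only Case 2 needs checking. If w is exclusive there, then p ∉ Y and w is not the entry arc. So π(p) makes a request along w. This request also falls under Case 2 and returns η.

A copy inherited from the parent bag brings with it the copies of all ports reachable from its port by pointers. So those copies are the same in every bag containing it. Moreover:

(4) If v : q → p is a rigid down arc or a rigid forward slot, then π(q)·v = π(p) in every bag containing q.

It suffices to check the bag where π(q) is born. By (2), v is not an entry arc from Case 3. For an entry arc from Case 1 the claim holds by definition. Otherwise v is requested and p ∈ X. The reverse of v is rigid or non-exclusive, so Case 2 applies by (2).

**The graph.** By (3), glue joins give a bijection between the copies of level u and those of level u⁺. Since the levels form a tree, each connected component under glue joins has exactly one copy of each level.

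Let J be the set of these components, and write [ξ] for the component of ξ. All copies in x ∈ J come from elements of one type, which we assign to x. For a slot (i,L) of colour u, put x[i,L] = [ξ·v]. Here ξ is the level-u copy in x, and v is the slot (i,L) at its port. Let G be the resulting graph.

G is countable and has tree-width at most K. To see this, assign to each bag the components of its copies, together with the component of the copy that requested the bag. Every join is then covered by a bag. The bags containing a given copy are connected, and glue joins connect the bags of the different copies in a component.

### 5.3 Verification of (G1), (G3) and (G4)

**(G1).** Twins start at elements of the same type, so the concept names are correct. All ports of instances of nominals are reachable by pointers from every port. They therefore lie in every nonempty closed set, and each has exactly one copy.

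**(G3).** The pair (x,y) comes from a join. The party in x uses an edge (d,L,e) with r ∈ L, where d has the type of x and e ∈ B. Thus e ∈ R_r(d), and the edge is a slot by (E1). It is not backward, because r ∈ N. So it is exclusive, and by (3) its target is y.

**(G4).** For a copy ξ = π(d,u), a level t ≥ u, and an index i with d(i) ∈ R_t(d), put

reg_{t,i}(ξ) = π(d(i),t).

This does not depend on the bag.

In Case 3, the stand-in and π(p) have the same reg_{t,i} for every t at least the colour of w. Indeed, the ports concerned are common to all twins of w. They lie in Y by (2), and π and π′ agree on Y.

So a glue join of colour at most t preserves reg_{t,i}. Hence reg_{t,i} is the same for all copies of level at most t in a component.

Let x contain π(d,u), and let u ≤ t ∈ M. Let (i,L) be a slot with t ∈ L and d(i) ∈ R_t(d). It is rigid, with colour c ≥ t. By (4) and the previous paragraph, x[i,L] = [π(d(i),c)]. Since d(i) ∈ Z_c, the down arcs from (d(i),c) to (d(i),t) are rigid. By (4) again,

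(5) x[i,L] = [π(d(i),t)].

Consequently, if B is t-bounded at x,

(6) S_{t,B}(x) = { [π(f,t)] : f ∈ B, (d,f) ∈ t }.

Now let (x,y) ∈ t^G. It comes from a join along a forward edge (d,L,e), with t ∈ L and some colour c. The party in y uses a backward arc, so it is not a stand-in. In the bag of the join, it is π(e,c), and the party in x is π(d,c) or a stand-in for it. The levels t and c are comparable.

- If t ≥ c, formula (6) holds in this bag for x with d and for y with e. A stand-in makes no difference, since it has the same type and the same reg_{t,i}.
- If t < c, then c and t are tight, the edge is a slot (i,L), and y = x[i,L]. Take a bag containing the level-t copy π′(d′,t) of x. By (5), y contains π′(d′(i),t). So (6) holds in that bag for x with d′ and for y with d′(i).

In both cases the second element is a t-successor of the first. Transitivity of t in I gives (G4).

### 5.4 Verification of (G2)

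We use three facts about glue joins.

- A glue join from Case 2 connects copies born in the same bag. Any other glue join is the join that created a bag, and connects a copy born there to one born in its parent. So each edge of the bag tree is crossed by at most one glue join.
- A request along an up arc falls under Case 2 or 3, because up arcs are pointers.
- A request along a down arc falls under Case 1 or 2, by (2).

**Lemma 5.** If π(d,u) and π(e,u′) lie in one bag and in one component, then d = e.

*Proof.* Both copies are born in that bag or its ancestors. Say the first is born in b₁, and the second in b₂, equal to or below b₁. Along the simple glue path between them, the birth bags descend from b₁ to b₂. The levels first rise and then fall.

Suppose the path uses a join from Case 3. The first such join occurs while the levels rise, so all earlier joins are from Case 2. It is therefore requested in b₁. The child it creates contains no copy born in b₁, and neither do its descendants. But the common bag is that child or one of its descendants, a contradiction.

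So all joins on the path are ordinary, and they preserve the underlying element. ∎

Take two slots of x selected for the same axiom. Their indices i and j differ. By Lemma 1, we may assume their colours satisfy u ≤ u′. Let ξ and ξ′ be the copies in x at these levels. Suppose both slots have the same target y.

First suppose one of them is a request that creates a child bag. No glue join crosses into that child, so all copies in y are born in its subtree and no copy in x is. But the target copy of the other slot is born outside that subtree, a contradiction.

Each of the two slots is therefore of one of two kinds.

- It is *local*: its target is the copy of its end port in the bag where its start is born. This covers Case 2 and entry arcs from Case 1.
- It is an entry arc from Case 3.

Let b and b′ be the birth bags of ξ and ξ′. Let b₀ = (Y,X,π) be the highest birth bag on the glue path between them. It is their lowest common ancestor. From b₀ towards ξ the levels fall, so all joins are ordinary. From b₀ towards ξ′ the levels rise, so each move to a child is by Case 3 and keeps the same Y.

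Write (d,u) and (d′,u′) for the ports of ξ and ξ′. If b′ = b₀, then d′ = d. In general, freshness gives, for all indices l,

(7) if d′(l) has a port in Y, then d′(l) = d(l).

*Suppose both slots are local.* If y = x, Lemma 5 gives d(i) = d and d′(j) = d′. As d and d′ have the same type, i = j, a contradiction.

So y ≠ x. The tree edges from b₀ to b and to b′ are crossed by glue joins of x, hence by none of y. Both target copies are therefore born in b₀ or above it, and both lie in b₀. If b′ ≠ b₀, the port of the second target is in Y, so d′(j) = d(j) by (7). This equality also holds if b′ = b₀. Lemma 5 in b₀ now gives d(i) = d(j), a contradiction.

*Suppose one slot is an entry arc from Case 3.* Its bag was not created by a glue join, so that bag is b₀. The other slot is then local. Let k and l be the indices of the entry slot and the local slot.

The entry arc starts at a port of d. It was chosen as a Y-fresh twin of an arc at some element e. Its target is a copy of a port of e(k), born in the parent of b₀. No glue join crosses into b₀, so all copies in y are born outside the subtree of b₀. The local target is thus inherited from the parent of b₀, and its port is in Y. By (7) and freshness, it is a port of e(l). Lemma 5 in the parent gives e(k) = e(l), a contradiction.

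This proves (G2).

### 5.5 The algorithm

By Lemma 2, if ℛ and T₀ have a model, then some countable graph of finite tree-width has a completion satisfying T₀. The converse is immediate.

Transitive closure is MSO-definable, so "G is a graph and G\* satisfies T₀" is an MSO sentence. Testing it for tree-width k = 1, 2, … by [9] semi-decides satisfiability. Unsatisfiability is semi-decidable because ℛ and T₀ are first-order. Running both procedures in parallel decides the problem. ∎

## 6. Proof of Theorem B(2)

Now ℛ, N and T mention no inverses. The labels of slots contain only role names, so every slot is exclusive.

**A small set of ports.** Start with P = {(o,⊤)}, where o is an instance of a nominal. Apply the following rules as long as possible.

- Add the end of a pointer that starts in P.
- If a non-rigid exclusive arc starts in P and its twin class has no *representative*, make it the representative and add its end.

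Each event contributes at most one port. So Lemma 3 gives |P| ≤ (D+1)^ℓ. For an exclusive arc starting in P, define its *substitute* to be the arc itself if it is rigid, and its representative otherwise.

**Assembling elements.** For q = (e,c) ∈ P, define a tuple σ(q) = (σ_u) indexed by levels. Put σ_u = e for u ≥ c. For the other levels, working down from the root, let (σ_u,u) be the end of the substitute of the down arc from (σ_{u⁺},u⁺) to level u.

Then (σ_u,u) ∈ P, and σ_u ≈_t σ_t whenever u ≤ t. In particular, all entries have the same type. If e ∈ Z_s, all down arcs at e below level s are rigid. Hence, for (e,s) ∈ P,

(8) σ(e,t) = σ(e,s) whenever e ∈ Z_s and t ≤ s.

Let m bound the neighbour indices. Let J consist of the pairs (σ(q),i) with q ∈ P and 0 ≤ i ≤ m, where only i = 0 is allowed if the type contains a nominal.

For x = (σ,j) and a slot (i,L) of colour u, let q be the end of the substitute of that slot at (σ_u,u). Put

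x[i,L] = (σ(q),0) if the slot is rigid, and x[i,L] = (σ(q),i) otherwise.

A slot ending at an instance of a nominal is rigid, since n ≥ 1. So the target belongs to J.

**Verification.** (G1) is immediate. So is (G3), since every pair in r^G for a role name r comes from a slot of its first element.

For (G2), take slots with indices i ≠ j and, by Lemma 1, colours u ≤ u′. If either is non-rigid, their targets have different second components. If both are rigid, the ⊤-entries of their targets are σ_u(i) and σ_{u′}(j). Since σ_u ≈_{u′} σ_{u′}, the latter equals σ_u(j), which differs from σ_u(i).

For (G4), let x = (σ,j). A slot (i,L) in which t ∈ M is tight is rigid and has colour u ≥ t. Then σ_u(i) = σ_t(i), and (8) gives x[i,L] = (σ(σ_t(i),t),0). So if B is t-bounded at x,

S_{t,B}(x) = { (σ(f,t),0) : f ∈ B, (σ_t,f) ∈ t }.

Let y = x[i,L] = (σ′,j′), where t ∈ L and the slot has colour u.

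- If t ≥ u, the substitute is an edge (d,L,e) with d ≈_t σ_t and σ′_t = e.
- If t < u, then t is tight and σ′_t = σ_t(i).

In both cases σ′_t is a t-successor of an element with the same t-successors in B as σ_t. Transitivity gives (G4).

By Lemma 2, T₀ has a model with at most (m+1)(D+1)^ℓ elements. For fixed ℛ the height h is bounded. With numbers in unary, ℓ is then polynomial and the model has singly exponential size. Guessing and checking it gives the NExpTime upper bound.

If N contains a transitive role t, hardness follows from [4]. A transitive frame becomes a model of ℛ by interpreting all super-roles of t as its relation and all other role names as empty. ∎
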